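\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Conservation laws in the Anderson insulator: Causal self-energy and
infinitely many poles of the irreducible vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We examine, without approximations, whether probability conservation and
causality can coexist in the averaged Anderson model. The Ward identity and
a causal self-energy both survive the thermodynamic limit. The quantity that
loses causality is the electron-hole irreducible vertex. We prove that it
has a pole in the upper half-plane of frequency whenever the conductivity
falls below an explicit one-electron threshold. In an Anderson insulator of
any dimension $d$, under a condition met whenever there is a Fermi surface,
it has infinitely many such poles. They accumulate at zero frequency, and at
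least a constant times $\ln^d(1/|\omega|)$ of them, counted with
multiplicity, lie above $\omega$ on the imaginary axis. The exact vertex is
therefore not a diffusion pole on a regular background. For Lorentzian
disorder we find the exact energy window in which this happens.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Diagrammatic theories of localization rest on two irreducible functions, the
self-energy $\Sigma$ and the electron-hole vertex $\Lambda$. Probability
conservation ties them together through the Ward identity of Vollhardt and
W\"olfle.\cite{VW} Time reversal suggests that $\Lambda$ inherits the
diffusion pole, so that at zero transfer momentum
\begin{equation}\label{eq:ansatz}
\Lambda_{kk'}(\omega)=\frac{\varphi_{kk'}}{-i\omega+D(\omega)(k+k')^2}
+\text{regular terms}\,.
\end{equation}

Jani\v{s} and Koloren\v{c}\cite{JK} observed that this form, inserted in the
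Ward identity, makes the self-energy singular. They inferred that the
identity fails for infinite averaged systems. It was argued later that an
insulator has no diffusion pole at all.\cite{JK2,J09} Suslov defended the
identity and the pole, with a mechanism that cancels the singularity in the
momentum sum.\cite{Suslov} More recent papers restore the identity within
perturbation theory\cite{JK16} or describe localization by parquet equations
in high dimensions.\cite{J25} These arguments depend on expansions or on an
assumed form of $\Lambda$. They leave open whether the exact vertex is even
finite at small nonzero frequencies.

Irreducible vertices can diverge when an eigenvalue of a two-particle
function passes through zero. This is known from the dynamical mean-field
theory, also for disordered alloys,\cite{Schafer,JP} and we borrow that idea.
Those divergences concern local vertices in theories without Anderson
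localization. Our aim is to show that localization itself produces infinitely
many divergences in finite dimensions, while the Ward identity and causality
of $\Sigma$ stay intact.

We consider the Anderson Hamiltonian\cite{Anderson} on $\mathbb Z^d$,
\begin{equation}
H=T+V\,,\qquad \epsilon(k)=-2t\sum_{\alpha=1}^d\cos k_\alpha\,,
\end{equation}
where $T$ is the nearest-neighbor hopping with dispersion $\epsilon$ and
$t>0$. The potentials $V_x$ are independent with density $\rho$. Brackets
denote their average, $(\cdot,\cdot)$ is the scalar product, and
$|x|=\sum_\alpha|x_\alpha|$. We put $G(z)=(z-H)^{-1}$ and
$g_{x-y}=\av{G_{xy}}$. The Fourier transform of $g_r$ is
$g(k,z)=[z-\epsilon(k)-\Sigma(k,z)]^{-1}$. Positive constants $C,c$ may
change from line to line.

Sections~\ref{sec:one}--\ref{sec:cond} need no further assumptions. From
Sec.~\ref{sec:retarded} on we treat an \emph{insulator}, by which we mean a
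compact energy interval $I$ with two properties. First, $\rho$ has bounded
variation, is Lipschitz continuous near $I$, and $\av{|V_0|^a}<\infty$ for
some $a>0$. This admits the Gaussian and Lorentzian distributions, and the
box distribution if $I$ avoids its two jumps. Second, for some $s\in(0,1)$
and $\mu>0$,
\begin{equation}\label{eq:loc}
\av{|G_{xy}(E+i\eta)|^s}\le Ce^{-\mu|x-y|}
\end{equation}
for $E\in I$ and $0<\eta\le1$. This standard localization bound is known to
hold at strong disorder in every dimension,\cite{AM} and at any disorder in
$d=1$.\cite{Minami,AW}

The main result is Eq.~\eqref{eq:main}, which holds under the one-electron
condition \eqref{eq:shell}.

\section{Continuity equation for a fixed potential}\label{sec:one}

Fix a transfer momentum $q$. To a lattice function $f$ we assign the operator
$(X_f)_{xy}=e^{iq\cdot x}f(x-y)$, and we identify $f$ with its Fourier
transform. The potential commutes with $U=e^{iq\cdot x}$. Hence
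$(z_1-H)U-U(z_2-H)=X_w$ with
$w(k)=z_1-z_2-\epsilon(k+q)+\epsilon(k)$. For nonreal $z_1,z_2$ this gives
the continuity equation
\begin{equation}\label{eq:cont}
G(z_1)X_wG(z_2)=UG(z_2)-G(z_1)U\,.
\end{equation}

To average it we need estimates valid for every configuration. Let $G^\Omega$
be the resolvent of $H$ restricted to a set $\Omega\subseteq\mathbb Z^d$. For
$|\Im z|\ge\eta_0>0$ we have the Combes-Thomas bound\cite{CT,AW}
\begin{equation}\label{eq:CT}
|G^\Omega_{xy}(z)|\le 2|\Im z|^{-1}e^{-\kappa|x-y|}\,,
\end{equation}
where $2dt(e^\kappa-1)=\eta_0/2$. It holds because conjugation with the
weight $e^{\kappa|x-y|}$ changes $H$ by at most $\eta_0/2$ in norm. For
$x,y\in\Omega$ the resolvent identity reads
\begin{equation}\label{eq:geom}
G_{xy}-G^\Omega_{xy}=\sum_{x'\notin\Omega,\ y'\in\Omega}
G_{xx'}T_{x'y'}G^\Omega_{y'y}\,.
\end{equation}
Neither relation depends on the character of the eigenstates.

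\section{Averaged functions in the thermodynamic limit}\label{sec:av}

We regard the averaged two-particle Green function as an operator $K$ on
$\ell^2(\mathbb Z^d)$, defined by $\av{G(z_1)X_fG(z_2)}=X_{Kf}$. Its kernel is
\begin{equation}\label{eq:K}
K(r,r')=\sum_ye^{iq\cdot(y+r'-r)}\av{G_{r,y+r'}(z_1)G_{y0}(z_2)}.
\end{equation}
Here $r$ and $r'$ are electron-hole separations, and the Fourier transform of
the kernel is $G^{(2)}_{kk'}(z_1,z_2;q)$ of Ref.~\onlinecite{JK}.
Equation~\eqref{eq:CT} supplies a nonrandom summable majorant, uniformly also
on finite periodic lattices. The sum over intermediate states, the average,
and the thermodynamic limit therefore commute. This is the interchange
questioned in Ref.~\onlinecite{JK}. Equation~\eqref{eq:cont} becomes
\begin{equation}\label{eq:Velicky}
Kw=-\Delta g\,,\qquad \Delta g(k)=g(k+q,z_1)-g(k,z_2)\,.
\end{equation}

Next we check causality. For $z=E+i\eta$ with $\eta>0$ put
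\begin{equation}
A=-\Im G=\eta\,G^\dagger G\ge0\,.
\end{equation}
The inequality $\av{\|G\psi\|^2}\ge\|\av{G}\psi\|^2$ gives
$-\Im g\ge\eta|g|^2$ for all $k$. The nonnegative harmonic function $-\Im g$
is strictly positive, since $i\eta g(k,i\eta)\to1$ as $\eta\to\infty$. Thus
$\Sigma$ is analytic in the upper half-plane and $\Im\Sigma\le0$.

To construct the vertex we write $K=K_0+K_c$, where $K_0$ multiplies by
$g(k+q,z_1)g(k,z_2)$ and is invertible. The kernel of $K_c$ is given by
Eq.~\eqref{eq:K} with covariances in place of averages. Take four sites
$x_1,\dots,x_4$ forming a set of diameter $R$, and let $\Omega_L$ be the union
of the balls of radius $L$ around them. If $R\ge10$ and
$L=\lfloor R/10\rfloor$, the sites do not all lie in one connected component
of $\Omega_L$. Then
\begin{equation}\label{eq:factor}
\av{G^{\Omega_L}_{x_1x_2}G^{\Omega_L}_{x_3x_4}}=
\av{G^{\Omega_L}_{x_1x_2}}\av{G^{\Omega_L}_{x_3x_4}},
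\end{equation}
because either one factor vanishes identically or the two depend on disjoint
sets of potentials. By Eqs.~\eqref{eq:CT} and \eqref{eq:geom}, the covariance
of the unrestricted elements is exponentially small in $R$. In
Eq.~\eqref{eq:K} we have $R\ge\max(|r|,|r'|,|y|)$, whence
\begin{equation}\label{eq:Kc}
|K_c(r,r')|\le C|\Im z_1\Im z_2|^{-1}e^{-c(|r|+|r'|)}
\end{equation}
for $|\Im z_{1,2}|\ge\eta_0$. In particular, $K_c$ is of trace class.

For each configuration, $\pm i\eta G_{xy}(E\pm i\eta)\to\delta_{xy}$ as
$\eta\to\infty$. Dominated convergence gives $\|K_0^{-1}K_c\|\to0$ in this
limit. The analytic function $\det(1+K_0^{-1}K_c)$ is thus not identically
zero, whichever half-planes contain $z_1$ and $z_2$. By Fredholm theory the
Bethe-Salpeter equation $K=K_0+K_0\Lambda K$ has the unique meromorphic
solution
\begin{equation}\label{eq:Lambda}
\Lambda=K_0^{-1}-K^{-1}\,.
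\end{equation}
Its poles are exactly the points where $K$ has a null vector.

The Dyson equation gives
$K_0^{-1}\Delta g=-w+\Sigma(k+q,z_1)-\Sigma(k,z_2)$. Together with
Eq.~\eqref{eq:Velicky} this yields
\begin{equation}\label{eq:Ward}
\Sigma(k+q,z_1)-\Sigma(k,z_2)=(\Lambda\Delta g)(k)\,.
\end{equation}
The algebra leading here is familiar.\cite{Velicky,J01} The estimates above
remove the assumptions that accompanied it: \emph{the Ward identity holds in
the infinite averaged system, with a causal self-energy, for every disorder,
every $q$, and all nonreal energies.} At a pole of $\Lambda$ the singular
part annihilates $\Delta g$.

At $q=0$ and $z_{1,2}=E\pm\omega/2$, Eq.~\eqref{eq:Velicky} also fixes the
electron-hole correlation function $\Phi=K(0,0)$. For $\omega=2i\eta$ we get
$-i\omega\Phi=2\av{A_{00}}$, which is $2\pi$ times the broadened density of
states. The diffusion pole loses no weight.

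\section{Conductivity and causality of the vertex}\label{sec:cond}

From now on $q=0$ and $z=E+i\eta$. We write $K^{RA}$ for $K$ at energies
$(z,\bar z)$, that is, at frequency $\omega=2i\eta$, and $K^{RR}$ for $K$ at
$(z,z)$.

For two functions $J,J'$ of $H$ let
$K[J,J'](r,r')=\sum_y\av{J_{r,y+r'}J'_{y0}}$. Both $J$ and $J'$ are symmetric
matrices. Translation by $-y$ shows that the kernel is symmetric in $r,r'$.
Translation by $-r$ followed by inversion shows that $K[J,J']=K[J',J]$.
Inserting $G=\Re G-iA$, we obtain
\begin{equation}\label{eq:split}
K^{RA}=\Re K^{RR}+2M\,,\qquad M=K[A,A]\,.
\end{equation}
All three operators are real symmetric and commute with $r\to-r$. Moreover
$M\ge0$, since $(f,Mf)$ is the trace per site of $X_f^\dagger AX_fA$.

The operator $K^{RA}$ is a compact perturbation of $|g|^2>0$, so the number
$\nu(\eta)$ of its negative eigenvalues is finite. It is positive definite at
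large $\eta$, and its min-max values are continuous in $\eta$. Each value that
is negative at $\eta$ must therefore vanish at some $\eta'>\eta$. Let
$\mathcal N(\eta)$ count the poles of $\Lambda$ at $\omega=2i\eta'$ with
$\eta'>\eta$, each with multiplicity $\dim\ker K^{RA}(\eta')$. Then
\begin{equation}\label{eq:flow}
\mathcal N(\eta)\ge\nu(\eta)\,.
\end{equation}
The number $\mathcal N(\eta)$ is finite, because the Fredholm determinant is
analytic.

One test function is already informative. With $j(k)=2t\sin k_1$, the
Kubo-Greenwood conductivity at level width $\eta$ is $\sigma=2(j,Mj)$, in
units of $e^2/h$ and unit lattice spacing. The term linear in $q$ of
Eq.~\eqref{eq:Velicky} at $z_1=z_2$ gives
$K^{RR}j=\partial g/\partial k_1$. Integration by parts yields
$(j,K^{RR}j)=-2tg_{e_1}$, where $e_1$ is a unit lattice vector. Hence
\begin{equation}\label{eq:sigma}
(j,K^{RA}j)=\sigma-\sigma_*\,,\qquad \sigma_*=2t\,\Re g_{e_1}(z)\,.
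\end{equation}
\emph{If $\sigma<\sigma_*$ at some $\eta$, the vertex has a pole at an
imaginary frequency above $2i\eta$.} A causal vertex thus imposes a minimum
conductivity, determined by the one-electron function alone. To find more
poles we must control both terms of Eq.~\eqref{eq:split} as $\eta\to0$.

\section{Retarded functions in the insulator}\label{sec:retarded}

We now assume an insulator. Constants are uniform in $E\in I$ and
$0<\eta\le1$. Denote minors by
$J[x_1,x_2|x_3,x_4]=J_{x_1x_3}J_{x_2x_4}-J_{x_1x_4}J_{x_2x_3}$. On odd
functions, $f(-r)=-f(r)$, the operator $K[J,J]$ acts with the kernel
\begin{equation}\label{eq:odd}
\frac12\sum_y\av{J[0,r|y,y+r']}.
\end{equation}
A single eigenstate does not contribute to a minor. This is why odd functions
escape the $1/\omega$ singularity of the insulator.

We use the bounds of Wegner\cite{Wegner} and Minami.\cite{Minami} For any
restriction of $H$, with all other potentials fixed, the average of $A_{xx}$
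over $V_x$ is at most $\pi\|\rho\|_\infty$. The average of $A[x,y|x,y]$ over
$V_x,V_y$ is at most $\pi^2\|\rho\|_\infty^2$. Only an upper bound on the
densities enters. Our strategy of moving an energy derivative onto $\rho$ and
summing over growing volumes follows work on the smoothness of the density of
states.\cite{DKM}

Let $\Omega$ have $N$ sites. Let $\delta_1\le\delta_2$ be the distances from
$E$ to the two nearest eigenvalues of $H$ in $\Omega$. Then
\begin{equation}\label{eq:WM}
\Pr(\delta_1\le\delta)\le CN\delta\,,\quad
\Pr(\delta_2\le\delta)\le CN^2\delta^2\,.
\end{equation}
Indeed, $A(E+i\delta)\ge\Pi/2\delta$, where $\Pi$ projects on the levels
within $\delta$ of $E$. One applies the two bounds to the trace of $A$ and to
the sum of its principal $2\times2$ minors.

Choose $b>0$ so that $\rho$ is Lipschitz within distance $b$ of $I$.
Equation~\eqref{eq:WM} stays true if one potential $V_i$ is frozen at a value
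with $|V_i-E|\ge b$. To see this, let $P$ project off the site $i$. For
$\psi=\Pi\psi$, the component of $(H-E)\psi$ at $i$ gives
$b|\psi_i|\le\delta\|\psi\|+2dt\|P\psi\|$. For $\delta\le b/2$ it follows that
$\|P\psi\|\ge c\|\psi\|$. Then $PAP$ has at least $\operatorname{rank}\Pi$
eigenvalues no smaller than $c^2/2\delta$, and we repeat the argument with
$PAP$. For $\delta>b/2$ the claim is trivial.

Let $F$ be an element or a $2\times2$ minor of $G^\Omega(z)$. These are
bounded by $1/\delta_1$ and $1/\delta_1\delta_2$, respectively. Using
Eq.~\eqref{eq:WM} with thresholds $\lambda^{-2/3}$ and $\lambda^{-1/3}$ we get
$\Pr(|F|>\lambda)\le CN^2\lambda^{-2/3}$ for $\lambda\ge1$. Since
$|F|\le\eta^{-2}$, the mean of $|F|$ is at most $CN^2\eta^{-2/3}$.

Now $F$ depends only on the differences $z-V_i$. Integration by parts gives
\begin{equation}
\partial_z\av F=\sum_{i\in\Omega}\int\av F_{V_i=v}\,d\rho(v)\,,
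\end{equation}
where $d\rho$ is the finite signed measure $\rho'$. For $|v-E|\ge b$ we use the
estimate with a frozen potential. For $|v-E|<b$ we have $|d\rho|\le C\,dv$,
and the ordinary estimate applies. Therefore
\begin{equation}\label{eq:deriv}
|\partial_z\av F|\le CN^3\eta^{-2/3}\,.
\end{equation}

Next let $F$ be an element or minor of the full $G$, with indices among four
given sites. Let $F_L$ be its counterpart in the set $\Omega_L$ of
Sec.~\ref{sec:av}. From Eq.~\eqref{eq:loc} and $|G_{xy}|\le1/\eta$ we have
\begin{equation}\label{eq:first}
\av{|G_{xy}|}\le C\eta^{-1}e^{-\mu|x-y|}\,.
\end{equation}
Equation~\eqref{eq:geom} then gives, for some $c_0>0$,
\begin{equation}\label{eq:crude}
\av{|F-F_L|}\le C\eta^{-3}e^{-c_0L}\,.
\end{equation}
The same bound holds for any product of two retarded or advanced elements.

Put $\eta_L=e^{-c_0L/6}$. For $\eta\ge\eta_L$, Eq.~\eqref{eq:crude} bounds
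$|\av{F_{L+1}-F_L}|$ by $Ce^{-c_0L/2}$. For smaller $\eta$ we integrate
Eq.~\eqref{eq:deriv} down from $\eta_L$, which adds at most
$CL^{3d}\eta_L^{1/3}$. Summing the differences, we obtain
\begin{equation}\label{eq:uniform}
|\av F-\av{F_L}|\le Ce^{-cL}\,,
\end{equation}
uniformly in $\eta$ and in the positions of the sites.

By Eqs.~\eqref{eq:deriv} and \eqref{eq:uniform}, the averages $\av F$ are
uniformly bounded and extend continuously to $\eta=0$. The element
$G^{\Omega_L}_{r0}$ vanishes when the balls around $0$ and $r$ are
disconnected, so
\begin{equation}\label{eq:gdecay}
|g_r(z)|\le Ce^{-c|r|}\,.
\end{equation}
Thus $g(k,z)$ is jointly continuous up to the real axis. Finally we apply
Eq.~\eqref{eq:factor} to both products in a minor, and use
Eq.~\eqref{eq:uniform} for the minor and for its elements. The averaged minor
of $G$ then differs from the minor of $\av G$ by at most $Ce^{-cR}$. By
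Eq.~\eqref{eq:odd}, on odd functions
\begin{equation}\label{eq:RR}
K^{RR}=g^2+K'\,,\quad |K'(r,r')|\le Ce^{-c(|r|+|r'|)}\,.
\end{equation}

\section{Level repulsion and the self-energy}\label{sec:repulsion}

On odd functions, $M$ involves pairs of distinct levels close to $E$. Mott
argued that tunneling keeps two levels from lying within $\eta$ of each other
unless their states are a distance of order $\ln(1/\eta)$ apart.\cite{Mott} To
use this idea we need a lower bound on tunneling amplitudes. We derive it from
their rational dependence on the potentials, in the spirit of Cartan
estimates.\cite{BGV}

Let $u=\sum_xG_{0x}\phi_x$. Here either $\phi_x=\delta_{xr}$, or
$\phi_x=e^{ik\cdot x}$, in which case we set $r=0$. With
$\beta=\min(a,1)/4$ we claim that
\begin{equation}\label{eq:negative}
\av{|u|^{-\beta}}\le C^{1+|r|}\,.
\end{equation}

We first show that a random potential can be traded for a fixed complex one.
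Allow finitely many potentials to lie in the closed lower half-plane, which
does not affect Eq.~\eqref{eq:CT}. As a function of one potential $v$, the
rank-one resolvent formula gives $u=(\alpha v+\alpha')/(v-\zeta)$ with
$\Im\zeta>0$. Let $v_0$ be the zero of the numerator, possibly infinite. If
$\Im v_*\le-1$ and $|v_*|\le3$, then $|v_*-\zeta|\ge1$, and for real $v$
\begin{equation}
\left|\frac{u(v_*)}{u(v)}\right|\le(4+|v|)^2
\left(1+\frac1{|v-v_0|}\right).
\end{equation}
The Schwarz inequality, boundedness of $\rho$, and the moment condition give
\begin{equation}\label{eq:trade}
\int|u(v)|^{-\beta}\rho(v)\,dv\le C|u(v_*)|^{-\beta}\,.
\end{equation}
The constant does not depend on the other potentials, so this step can be
repeated site by site.

It remains to choose the complex values. Let $S_0$ be a shortest path from $0$
to $r$. Let $S_1$ be its outer neighbors, $S=S_0\cup S_1$, and $S_2$ the outer
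neighbors of $S$. These sets contain at most $C(1+|r|)$ sites. Fix all
potentials outside them, and put $V=-i$ on $S_0\cup S_2$. Eliminating the
complement $S^c$ gives $u=(Y^{-1}\phi')_0$, where, on $S$,
\begin{equation}
Y=z-H_S-TG^{S^c}T\,,\qquad \phi'=\phi+TG^{S^c}\phi\,.
\end{equation}
Both corrections are supported on $S_1$ and are independent of the potentials
in $S$. Since $\Im(z-H_{S^c})$ dominates the projector on $S_2$, the
$S_2\times S_2$ block of $G^{S^c}$ has norm at most one. Hence $\|Y\|\le C$
and $|\det Y|\le C^{|S|}$ whenever $|V_x|\le3$ on $S_1$.

By Cramer's rule, $u\det Y$ is a polynomial of degree at most one in each
$V_x$, $x\in S_1$. The coefficient of $\prod_{x\in S_1}V_x$ is, up to sign,
the determinant of $z-H_{S_0}$ with column $0$ replaced by $\phi$. Its modulus
is $t^{|r|}$. By the Cauchy formula, some point of the torus $|V_x+2i|=1$,
$x\in S_1$, has $|u|\ge t^{|r|}C^{-|S|}$. Applying Eq.~\eqref{eq:trade} at all
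sites of $S\cup S_2$ proves Eq.~\eqref{eq:negative}.

We turn to $M$. For $r\ne0$ the block of $G$ on the sites $0,r$ is
$[Z-\operatorname{diag}(V_0,V_r)]^{-1}$. The matrix $Z$ is symmetric, has
$\Im Z>0$, and does not depend on $V_0,V_r$. Neither, then, does the ratio
\begin{equation}
\chi=\frac{A[0,r|0,r]}{|G_{0r}|^2}=\frac{\det\Im Z}{|Z_{0r}|^2}\,.
\end{equation}
Minami's integral formula\cite{Minami,GV} states that
\begin{equation}\label{eq:Minami}
\iint A[0,r|0,r]\,dV_0\,dV_r=\pi^2\sqrt{\frac{\chi}{1+\chi}}\,.
\end{equation}
Write $A_{00}=\eta Q$ with $Q=\sum_x|G_{0x}|^2$. Equation~\eqref{eq:loc}
implies $\av{Q^{s/2}}\le C$. Let $\theta=\min(s/4,\beta/2)$. The square root
in Eq.~\eqref{eq:Minami} is at most $\chi^{\theta/2}$, and
$\chi\le A_{00}A_{rr}/|G_{0r}|^2$. The H\"older inequality and
Eq.~\eqref{eq:negative} give
\begin{multline}\label{eq:repulsion}
\av{A[0,r|0,r]}\le C\av{A_{00}^{2\theta}}^{1/2}
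\av{|G_{0r}|^{-2\theta}}^{1/2}\\ \le C\eta^\theta e^{C|r|}\,.
\end{multline}

The minors of $A\ge0$ form a positive semidefinite matrix. Each is thus
bounded by the geometric mean of two principal minors. For $|r|,|r'|\le\ell$,
Eqs.~\eqref{eq:repulsion} and \eqref{eq:first} give
\begin{multline}
|\av{A[0,r|y,y+r']}|\\ \le
Ce^{C\ell}\min\left(\eta^\theta,\ \eta^{-2}e^{-\mu|y|}\right).
\end{multline}
A weighted geometric mean bounds the minimum by $\eta^{\theta/2}e^{-c|y|}$.
Summing over $y$ and $r'$, we find
$(f,Mf)\le C\eta^{\theta/2}e^{C_1\ell}\|f\|^2$ for odd $f$ supported in
$|r|\le\ell$. We choose $\ell=\ell_\eta=(\theta/4C_1)\ln(1/\eta)$ and obtain,
for such $f$,
\begin{equation}\label{eq:Msmall}
0\le(f,Mf)\le C\eta^{\theta/4}\|f\|^2\,.
\end{equation}

Equation~\eqref{eq:negative} also controls the self-energy. For the plane wave
$\phi$, translational invariance gives
\begin{equation}
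-\Im g(k,z)=\eta\av{|u|^2}=\av{A_{00}\,|u|^2/Q}.
\end{equation}
The ratio $|u|^2/Q$ is independent of $V_0$, because $G_{0x}/G_{00}$ is. By
the Wegner bound, for any $\delta>0$,
\begin{equation}
-\Im g\ge\delta\left[\av{A_{00}}-\pi\|\rho\|_\infty
\Pr\left(|u|^2/Q<\delta\right)\right].
\end{equation}
The probability tends to zero with $\delta$, uniformly in $k$ and $z$, by the
moment bounds on $1/|u|$ and $Q$. Also $\av{A_{00}}\to\pi n(E)$ as $\eta\to0$,
where $n$ is the density of states. Hence
\begin{equation}\label{eq:positive}
n(E)>0\ \Longrightarrow\ \Im g(k,E+i0)<0\quad\text{for all }k\,.
\end{equation}

\emph{In an insulator with positive density of states the self-energy is
therefore bounded and continuous up to the real axis.} The divergence derived
from Eq.~\eqref{eq:ansatz} in Refs.~\onlinecite{JK,JK2} does not occur there.
Both sides of Eq.~\eqref{eq:Ward} have finite limits at real energy
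differences.

\section{Poles of the vertex in the insulator}\label{sec:poles}

Equations~\eqref{eq:split}, \eqref{eq:RR}, and \eqref{eq:Msmall} show what
localization does to the electron-hole pair. On odd functions supported at
$1\ll|r|\le\ell_\eta$, the uncorrelated propagator $|g|^2$ is replaced by
$\Re(g^2)$, which can be negative. Suppose that
\begin{equation}\label{eq:shell}
\Re\left[g(k_0,E+i0)^2\right]<0\quad\text{for some }k_0\,.
\end{equation}
This says that $|E-\epsilon-\Re\Sigma|<|\Im\Sigma|$ somewhere in the Brillouin
zone. By Eq.~\eqref{eq:positive} it holds whenever $n(E)>0$ and the Fermi
surface $\epsilon(k)+\Re\Sigma(k,E+i0)=E$ is not empty.

Let $\psi$ be the normalized wave $e^{ik_0\cdot r}$ cut off to a large fixed
cube. By continuity of $g$ there is $m>0$ such that
$(\psi,\Re(g^2)\psi)\le-2m$ for all small $\eta$. Translate $\psi$ by the
vectors of a grid with large spacing $\ell_1$. Keep those translates $\psi_n$
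that are supported in the region $r_1\ge\ell_1$, $|r|\le\ell_\eta$. The
functions
\begin{equation}
f_n(r)=[\psi_n(r)-\psi_n(-r)]/\sqrt2
\end{equation}
are odd and orthonormal.

The matrix $(f_n,K^{RA}f_{n'})$ differs from
$(\psi,\Re(g^2)\psi)\delta_{nn'}$ by three terms. The first couples different
cubes through $\Re(g^2)$. By Eq.~\eqref{eq:gdecay} its row sums are at most
$Ce^{-c\ell_1}$. The second comes from $K'$ and has norm at most
$Ce^{-c\ell_1}$ by Eq.~\eqref{eq:RR}. The third comes from $M$ and has norm at
most $C\eta^{\theta/4}$. For $\ell_1$ fixed and large, and all small $\eta$,
the matrix is thus bounded above by $-m$. Its size is at least
$c\,\ell_\eta^d$. The min-max principle gives $\nu(\eta)\ge c\ln^d(1/\eta)$.

This order is exact. From $A(E+i\eta)\ge\eta A(E+i)$ we have
$K_0=|g|^2\ge c\eta^2$. Equations~\eqref{eq:factor} and \eqref{eq:crude} give
$|K_c(r,r')|\le C\eta^{-3}e^{-c(|r|+|r'|)}$. So $K^{RA}$ is positive on all
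functions supported outside a ball of radius $C\ln(1/\eta)$, and $\nu$ cannot
exceed the number of sites in that ball.

With Eq.~\eqref{eq:flow} we have proved the main result. \emph{In an insulator
of any dimension, at every energy obeying Eq.~\eqref{eq:shell} and for all
sufficiently small $\eta$,}
\begin{subequations}\label{eq:main}
\begin{gather}
c\ln^d(1/\eta)\le\nu(\eta)\le C\ln^d(1/\eta)\,,\\
\mathcal N(\eta)\ge c\ln^d(1/\eta)\,.
\end{gather}
\end{subequations}
\emph{The irreducible vertex thus has infinitely many distinct poles on the
positive imaginary frequency axis, and they accumulate at $\omega=0$.}

Each pole persists in the upper half-plane for small $q\neq0$, by the Hurwitz
theorem applied to the Fredholm determinant. By contrast,
expression~\eqref{eq:ansatz} with $D(2i\eta)\ge0$ is finite at every small
$\eta>0$. It cannot represent the exact vertex at these energies, whatever the
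choice of $\varphi_{kk'}$.

\section{Explicit distributions}\label{sec:examples}

Consider first the band center for an even $\rho$. Multiplying wave functions
by $(-1)^{|x|}$ and reversing $V$ maps $H$ to $-H$. Together with
$g(-k)=g(k)$, this makes $g(k_0,i\eta)$ purely imaginary at
$k_0=(\pi/2,\dots,\pi/2)$. Equation~\eqref{eq:main} therefore holds at $E=0$
in every such insulator with $n(0)>0$. In one dimension the disorder may be
arbitrarily weak.

Next take strong disorder, $t\to0$ at fixed $\rho$. The constants in
Eq.~\eqref{eq:loc}, and hence those of Sec.~\ref{sec:retarded}, are uniform
for small $t$. The limits $\eta\to0$ and $t\to0$ of $g$ then commute, and
$g(k,E+i0)\to\int\rho(v)\,dv/(E+i0-v)$. Condition~\eqref{eq:shell} holds for
small $t$ if
\begin{equation}
\left|\,\mathrm{P}\!\!\int\frac{\rho(v)\,dv}{E-v}\right|<\pi\rho(E)\,.
\end{equation}
For the box distribution on $[-W/2,W/2]$ this reads
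$|E|<(W/2)\tanh(\pi/2)$, which covers about $92\%$ of the band.

Finally, take the Lloyd model,\cite{Lloyd} with
$\rho(v)=\gamma/[\pi(v^2+\gamma^2)]$. A product of retarded functions is
bounded and analytic in each $V_x$ in the lower half-plane. Averaging
therefore sets $V_x=-i\gamma$, first in a finite volume and then, by
Eqs.~\eqref{eq:CT} and \eqref{eq:geom}, in the infinite one. Thus
\begin{equation}
\Sigma=-i\gamma\,,\qquad K^{RR}=[z+i\gamma-\epsilon(k)]^{-2}\,.
\end{equation}
Here the Ward identity holds with a constant self-energy for every $d$ and
$\gamma$, whether or not the states are localized. At $E=0$ the threshold in
Eq.~\eqref{eq:sigma} is
\begin{equation}
\sigma_*=\frac1d\int\frac{d^dk}{(2\pi)^d}\,
\frac{\epsilon(k)^2}{\epsilon(k)^2+(\gamma+\eta)^2}\,,
\end{equation}
which tends to $e^2/(dh)$ as $\gamma,\eta\to0$. Condition~\eqref{eq:shell}
becomes
\begin{equation}\label{eq:window}
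|E|<2dt+\gamma\,.
\end{equation}

This window is sharp. For $|E|>2dt+\gamma$ and small $\eta$,
Eq.~\eqref{eq:split} gives $K^{RA}\ge\Re(g^2)\ge c>0$. Then $\Lambda$ stays
bounded in norm as $\eta\to0$, although $\Phi$ diverges with its full weight.
At these energies the vertex has no term proportional to $1/\omega$, while
Eq.~\eqref{eq:ansatz} with the insulating law $D(\omega)\propto-i\omega$
predicts one. In the Lloyd insulator that form therefore fails on both sides
of the threshold.

\section{Conclusions}\label{sec:conclusions}

Reference~\onlinecite{JK} found a conflict among the Ward identity, a regular
self-energy, and the form \eqref{eq:ansatz} of the vertex. We have determined
which of the three fails in an Anderson insulator. The Ward identity is exact,
and the self-energy is causal and, where there are states, continuous up to
the real axis. The assumed form of the vertex is not exact. Under
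condition~\eqref{eq:shell} it cannot be saved by changing the residue so that
the singularity cancels in the Ward identity. Level repulsion drives an
unbounded number of eigenvalues of the two-particle function through zero, and
each crossing is a pole of $\Lambda$ in the upper half-plane.

These poles do not signal an instability, since $K$ itself is analytic there.
Nor do they exclude that approximations based on Eq.~\eqref{eq:ansatz}
describe transport well. They do show that an exact Bethe-Salpeter description
must allow a meromorphic kernel once the conductivity drops below $\sigma_*$.
We have not determined the positions of the poles, the boundary values of
$\Lambda$ at real frequencies, or its form in a metal with $\sigma>\sigma_*$.

\end{document}
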